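\documentclass[12pt]{article}
\usepackage{a4, amssymb, amsmath, amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\renewcommand{\l}{\mathfrak l}
\renewcommand{\u}{\mathfrak u}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\s}{\mathfrak s}
\newcommand{\w}{\mathfrak w}
\newcommand{\bb}{\mathfrak b}
\newcommand{\kk}{\mathfrak k}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\mathbf d}
\newcommand{\Modr}{\mathcal M(\g,\u,\Omega)}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lu}{Lu}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
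\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{Classical dynamical r-matrices and Poisson homogeneous spaces
for an arbitrary subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{KS} Karolinsky and Stolin gave conditions under which Lu's map,
from gauge classes of dynamical r-matrices for a pair $(\g,\u)$ to
Poisson homogeneous structures on $G/U$, is a bijection. By later work
of Pujol it suffices that $\u$ have an invariant complement. We describe
this map with no assumption on $\g$, $\u$ or the symmetric part
$\Omega$. Its image is a closed subvariety given by explicit equations,
and its nonempty fibres are principal homogeneous spaces of one
pro-unipotent group, which depends only on $(\g,\u)$. For $\g$
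semisimple and $\Omega$ nondegenerate we prove that dynamical r-matrices
exist only if $\u$ is reductive in $\g$, and we list them for all $\u$.
\end{abstract}

\begin{sloppy}

\section{Introduction}

The classical dynamical Yang-Baxter equation (CDYBE) \cite{Fe} is
attached to a Lie algebra $\g$ and a subalgebra $\u$. For $\u=0$ it is
the usual classical Yang-Baxter equation, whose non-skew-symmetric
solutions for simple $\g$ were found by Belavin and Drinfeld \cite{BD}.
Etingof and Varchenko \cite{EV} and Schiffmann \cite{Sch} extended this
classification to Cartan subalgebras and to their nondegenerate
subspaces.

Lu \cite{Lu} observed that the value of a dynamical r-matrix $r$ at a
point defines a Poisson homogeneous structure on $G/U$. For solutions on
the formal neighborhood of $0\in\u^*$ this gives a map from the moduli
space $\Modr$ of gauge classes, where $\Omega=r+r^{21}$, to the variety
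$\V$ of such structures. Using the work of Etingof and Schiffmann
\cite{ES}, Karolinsky and Stolin \cite{KS} proved that this map is a
bijection if
\begin{itemize}
\item[(a)] $\u$ has a $\u$-invariant complement $\m$ in $\g$,
\item[(b)] $\Omega\in(\u\otimes\u)\oplus(\m\otimes\m)$,
\end{itemize}
and the Poisson-Lie structure on $G$ satisfies a twisting condition. The
twisting condition was removed in \cite{KMST}. Continuing \cite{PP},
Pujol \cite{Pu} constructed solutions without (b), so the map is a
bijection whenever (a) holds. This is the most general result that we
know of. Condition (a) cannot simply be omitted: in an example of P.~Xu
\cite{Xu} the moduli space is infinite-dimensional, while $\V$ is a
point.

In this paper we determine the moduli space and Lu's map for every
triple $(\g,\u,\Omega)$. The answer (Theorem \ref{main}) is
$$\Modr\cong\Gamma\times\Z,$$
with Lu's map as the second projection. Here $\Z$ is a closed subvariety
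of $\V$ whose equations are given by a recursion, and $\Gamma$ is a
pro-unipotent group, independent of $\Omega$, with Lie algebra
$$\prod_{m\geq2}\Ker\bigl(H^1(\u,S^m\u)\to
H^1(\u,S^{m-1}\u\otimes\g)\bigr).$$
In particular we get necessary and sufficient conditions for injectivity
and for surjectivity.

For semisimple $\g$ and nondegenerate $\Omega$ there is a dichotomy
(Theorem \ref{dich}). If $\u$ is reductive in $\g$, Lu's map is a
bijection. If it is not, there are no dynamical r-matrices at all,
although $\V$ need not be empty. This leads to a classification of
Belavin-Drinfeld type with no restriction on $\u$ (Theorem \ref{list}).
As in \cite{ES,KS}, all r-matrices here are formal power series at $0$.
We do not discuss convergence, or solutions with a pole at $0$.

Our method is to let the Poisson structure of $\u^*$ and the map
$\u\to\g$ vary together with $r$. The resulting objects are generalized
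dynamical r-matrices in the sense of Liu and Xu \cite{LX} (see also
\cite{XXu}), and we show that their classes always correspond
bijectively to $\V$. This step is a deformation argument of the kind
used in \cite{GM}. Under (a), Calaque \cite{Ca} applied such arguments
to the invariant part of the complex $K$ below.

Section \ref{dyn} contains the definitions and the main theorem, which
is proved in Section \ref{gen}. Section \ref{quasi} treats semisimple
$\g$ with nondegenerate $\Omega$. Section \ref{triang} gives triangular
examples; they show that the first obstruction to solving the CDYBE can
occur in arbitrarily high order. Two facts on Lagrangian subalgebras in
$\g\times\g$ are proved in Appendix \ref{app}.

\section{Dynamical r-matrices and Poisson homogeneous structures}
\label{dyn}

Let $\g$ be a finite-dimensional complex Lie algebra, $\u\subset\g$ any
subalgebra, and $\Omega\in(S^2\g)^\g$. Fix a basis $\{x_i\}$ of $\u$.
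For $x\in\u$ let $\lambda_x$ be the corresponding linear function on
$\u^*$, and set $\lambda_i=\lambda_{x_i}$,
$\partial_i=\partial/\partial\lambda_i$. The functions on the formal
neighborhood $D$ of $0\in\u^*$ form the algebra $\OO=\prod_kS^k\u$. Set
$$K^j=\OO\otimes\wedge^j\g,\qquad K^j_k=S^k\u\otimes\wedge^j\g,\qquad
dA=\sum_ix_i\wedge\partial_iA .$$
The differential $d$ of $K=\bigoplus K^j$ commutes with the adjoint
action of $\u$.

We put $a\wedge b=a\otimes b-b\otimes a$ and
$\CYB(r)=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]$. For
$A\in\wedge^2\g$ one has $\CYB(\frac\Omega2+A)=\frac12[A,A]+\varphi$,
where $[\,,]$ is the Schouten bracket and
$\varphi=\CYB(\frac\Omega2)\in(\wedge^3\g)^\g$. A {\it dynamical
r-matrix} is a function $r=\frac\Omega2+A$, where $A\in(K^2)^\u$, that
satisfies the CDYBE $\Alt(\overline{dr})+\CYB(r)=0$ of \cite{ES,KS}. In
our notation this equation is
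\begin{equation}\label{cdybe}
dA+\tfrac12[A,A]+\varphi=0 .
\end{equation}
We usually identify $r$ with $A$. If $A=\sum A_k$ with $A_k\in K^2_k$,
then (\ref{cdybe}) is the system
\begin{equation}\label{system}
dA_{k+1}+F_k=0\quad(k\geq0),\qquad
F_k=\tfrac12\sum_{i+j=k}[A_i,A_j]+\delta_{k0}\,\varphi .
\end{equation}
By an {\it $n$-jet} we mean a sum $A_0+\dots+A_n$, with
$A_k\in(K^2_k)^\u$, that satisfies (\ref{system}) for $k<n$. An
$\infty$-jet is a dynamical r-matrix.

Let $G$ be a connected Lie group with Lie algebra $\g$. The {\it gauge
group} consists of the $\u$-equivariant maps $g:D\to G$ with $g(0)=e$.
It equals $\exp\mathfrak a$, where $\mathfrak a=\prod_{k\geq1}(K^1_k)^\u$.
It acts on dynamical r-matrices by
\begin{equation}\label{gauge}
A^g=(\Ad_g\otimes\Ad_g)\Bigl(A-\sum_ix_i\wedge\eta_i
-\tfrac12\sum_{i,j}\lambda_{[x_i,x_j]}\,\eta_i\wedge\eta_j\Bigr),
\end{equation}
where $\eta_i=g^{-1}\partial_ig$. This action integrates
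$X\cdot A=[X,A]-dX$. (With our conventions that forces the sign of the
last term, which is printed the other way in \cite{ES,KS}.) The set of
orbits is the moduli space $\Modr$.

Let $\V$ be the variety of all $b\in(\wedge^2(\g/\u))^\u$ such that
$\frac12[B,B]+\varphi$ vanishes in $\wedge^3(\g/\u)$, where
$B\in\wedge^2\g$ is a lift of $b$. The choice of the lift does not
matter, because $[x\wedge y,B]\equiv\pm y\wedge[x,B]\equiv0$ modulo $\u$
for $x\in\u$, $y\in\g$.

Suppose for a moment that $\u$ is the Lie algebra of a closed connected
subgroup $U$, and that $\rho=\frac\Omega2+\Lambda$, where
$\Lambda\in\wedge^2\g$, satisfies $\CYB(\rho)=0$. Denote left and right
invariant fields by $\overrightarrow{a}$ and $\overleftarrow{a}$, and the
projection $G\to G/U$ by $q$. Then
$\pi_\rho=\overrightarrow\Lambda-\overleftarrow\Lambda$ is a Poisson-Lie
structure on $G$. The next statement is well known
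(cf.\ \cite{Dr,KS,KMST}).

\begin{proposition}
The map $b\mapsto q_*(\overrightarrow B-\overleftarrow\Lambda)$
identifies $\V$ with the set of Poisson $(G,\pi_\rho)$-homogeneous
structures on $G/U$.
\end{proposition}

\begin{proof}
The action of $(G,\pi_\rho)$ is compatible with a bivector field $\pi$
on $G/U$ iff $\pi+q_*\overleftarrow\Lambda$ is $G$-invariant. This means
that $\pi=q_*(\overrightarrow B-\overleftarrow\Lambda)$, where $B$ is
$\u$-invariant modulo $\u$. Since
$\frac12[\Lambda,\Lambda]=-\varphi$ is $\g$-invariant,
$\frac12[\pi,\pi]$ is the invariant field defined by
$\frac12[B,B]+\varphi$.
\end{proof}

We say that a jet lies {\it over} the image $b$ of $A_0$ in
$\wedge^2(\g/\u)$. For an $n$-jet with $n\geq1$ we have $b\in\V$ by
(\ref{system}), and gauge transformations do not change $b$. So we have
a map
$$\Lu:\Modr\to\V .$$
It is the map of \cite{Lu,KS} for every choice of $\rho$, and its
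definition needs neither $\rho$ nor $U$.

Two pieces of data enter the main theorem. First, the map
$d:S^m\u\to S^{m-1}\u\otimes\g$ defines the spaces
$$E_m=\Ker\bigl(H^1(\u,S^m\u)\to H^1(\u,S^{m-1}\u\otimes\g)\bigr),
\qquad m\geq2 .$$
Second, let $L$ be the image of $(\wedge^2\g)^\u$ in $\wedge^2(\g/\u)$.
Choose a linear section $\sigma:L\to(\wedge^2\g)^\u$. Choose also linear
maps $\psi_k:(K^3_k)^\u\to(K^2_{k+1})^\u$ such that $d\psi_k$ is the
identity on $d((K^2_{k+1})^\u)$. For $b\in L$ define
$$A_0(b)=\sigma b,\qquad A_{k+1}(b)=-\psi_kF_k(b),\qquad
o_k(b)=F_k(b)-d\psi_kF_k(b),$$
where $F_k(b)$ is built from $A_0(b),\dots,A_k(b)$ as in (\ref{system}).
Each $o_k$ is a polynomial map of degree at most $k+2$. Set
$$A(b)=\sum_kA_k(b),\qquad
\Z=\{b\in L\mid o_k(b)=0\text{ for all }k\geq0\}.$$

\begin{theorem}\label{main}
Let $\g$, $\u$ and $\Omega$ be arbitrary.

1. There is a pro-unipotent group $\Gamma$, depending only on $(\g,\u)$
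and with Lie algebra $\prod_{m\geq2}E_m$, that acts freely on $\Modr$.
Its orbits are the nonempty fibres of $\Lu$.

2. Let $b\in\V$ and $0\leq n\leq N\leq\infty$. If there is an $N$-jet
over $b$, then every $n$-jet over $b$ extends to an $N$-jet.

3. The image of $\Lu$ is the closed subvariety $\Z\subset\V$, and
$(\gamma,b)\mapsto\gamma\cdot[A(b)]$ is a bijection
$\Gamma\times\Z\to\Modr$. Moreover, there is a finite $N$ such that $\Z$
consists of the points over which an $N$-jet exists.
\end{theorem}

Part 2 says that, when the CDYBE is solved degree by degree, no choice
made on the way can create or remove an obstruction.

\begin{corollary}\label{crit}
The map $\Lu$ is injective iff $\Z$ is empty or $E_m=0$ for all
$m\geq2$. It is surjective iff $\V\subset L$ and all $o_k$ vanish on
$\V$. \hfill$\square$
\end{corollary}

\section{Generalized r-matrices and the proof of the main theorem}
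\label{gen}

Identify $\partial_i$ with the basis of $\u^*$ dual to $x_i$, and set
$$\X^j=\OO\otimes\wedge^j(\u^*\oplus\g),\qquad
\X=\bigoplus_j\X^j=\wedge\u^*\otimes K .$$
This is the algebra of left invariant multivector fields on $D\times G$.
Its Schouten bracket extends the bracket of $\g$ and the rule
$[\partial_i,f]=\partial_if$, $f\in\OO$. The sign convention is
$[P,Q\wedge R]=[P,Q]\wedge R+(-1)^{(i-1)j}Q\wedge[P,R]$ for $P\in\X^i$,
$Q\in\X^j$. The element $\varphi$ is central.

Give $\lambda_i$, $\partial_i$ and $\g$ the {\it weights} $1$, $-1$ and
$0$. Both the product and the bracket respect weights, and $\X^j$ is the
product of its finite-dimensional weight components $\X^j_k$. Consider
the element of weight $-1$
$$\Theta=\sum_ix_i\wedge\partial_i
-\tfrac12\sum_{i,j}\lambda_{[x_i,x_j]}\,\partial_i\wedge\partial_j,$$
and the odd derivation $\dd=[\Theta,\cdot\,]$. Let $c_{ij}^k$ be the
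structure constants of $\u$. For $x\in\u$ and $y\in\g$ we have
\begin{gather*}
\dd\lambda_x=x-\sum_i\lambda_{[x_i,x]}\partial_i,\qquad
\dd y=-\sum_i\partial_i\wedge[x_i,y],\\
\dd\partial_k=\tfrac12\sum_{i,j}c^k_{ij}\,\partial_i\wedge\partial_j .
\end{gather*}
Thus $\dd=d-\delta$, where $\delta$ is the Chevalley-Eilenberg
differential of $\u$ with coefficients in $K$. In particular $\dd^2=0$,
so $[\Theta,\Theta]$ commutes with $\OO$. It therefore contains no
$\partial_i$. Since it has weight $-2$, it vanishes.

Let $p:\X\to\wedge\u^*\otimes\wedge(\g/\u)$ be evaluation at $\lambda=0$
followed by reduction modulo $\u$. It is a surjective map of complexes,
with differential $-\delta$ on the target. It kills all elements of
positive weight, and it maps $\X^j_0$ onto $\wedge^j(\g/\u)$.

\begin{lemma}\label{acyclic}
The complex $(\Ker p,\dd)$ is acyclic.
\end{lemma}

\begin{proof}
Choose any vector space complement $\m$ to $\u$ in $\g$. Then $(K,d)$ is
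the de Rham complex of $D$ with coefficients in $\wedge\m$, so
$(K\cap\Ker p,d)$ is acyclic by the Poincar\'e lemma. Filter
$\Ker p=\wedge\u^*\otimes(K\cap\Ker p)$ by the degree in $\wedge\u^*$.
The filtration is finite, and the differential of the associated graded
complex is $d$.
\end{proof}

Call $\Pi=\Theta+P_0+P_1+\cdots$, where $P_k\in\X^2_k$, a {\it
generalized r-matrix} if $\frac12[\Pi,\Pi]+\varphi=0$. Equivalently,
\begin{equation}\label{gensystem}
\dd P_0=0,\qquad \dd P_{k+1}+F_k=0\quad(k\geq0),
\end{equation}
where $F_k$ is built from the $P_i$ as in (\ref{system}). If all $P_k$
lie in $K^2$, then the $\delta$-part of (\ref{gensystem}) is
$\u$-invariance and the remaining part is (\ref{system}). So dynamical
r-matrices are the generalized r-matrices in $\Theta+K^2$, and the same
holds for jets.

The pro-unipotent group $\G=\exp\X^1_{\geq1}$ acts on $\X$ by the
automorphisms $e^{\ad X}$. It preserves $K^2$ and the set of generalized
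r-matrices. If $X$ has lowest component $X_m$, of weight $m$, then
\begin{equation}\label{lowest}
e^{\ad X}\Pi=\Pi-\dd X_m+(\text{terms of weight}\geq m).
\end{equation}
For $X\in\mathfrak a$ and $A\in K^2$ we have $[X,\Theta+A]=[X,A]-dX$.
Hence the subgroup $\exp\mathfrak a\subset\G$ acts on dynamical
r-matrices by the gauge transformations (\ref{gauge}).

\begin{proposition}\label{genprop}
1. The map $\Pi\mapsto p(P_0)$ is a bijection from the set of
$\G$-orbits of generalized r-matrices onto $\V$.

2. For every $n$-jet $A$ over a point of $\V$, the element $\Theta+A$
is the part of weight $\leq n$ of a generalized r-matrix.

3. All dynamical r-matrices have the same stabilizer in $\G$, namely
$\exp\mathfrak i$, where $\mathfrak i=\dd\OO_{\geq2}$.
\end{proposition}

\begin{proof}
A monomial of weight $0$ contains as many $\lambda$'s as $\partial$'s.
It follows that on elements of weight $0$ evaluation at $\lambda=0$
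respects brackets. Hence $p(F_0)$ is the image of
$\frac12[B,B]+\varphi$, where $B=P_0|_{\lambda=0}$. Applying $p$ to the
first two equations in (\ref{gensystem}), we get $p(P_0)\in\V$. By
(\ref{lowest}) this point is constant on $\G$-orbits.

Let $b\in\V$. By Lemma \ref{acyclic} there is $P_0\in\X^2_0$ with
$\dd P_0=0$ and $p(P_0)=b$. Suppose that $P_0,\dots,P_n$ satisfy
(\ref{gensystem}) for $k<n$ and that $p(P_0)\in\V$. Put
$\Pi'=\Theta+P_0+\dots+P_n$. Then $R=\frac12[\Pi',\Pi']+\varphi$ equals
$F_n$ plus terms of higher weight. The Jacobi identity gives
$[\Pi',R]=0$, whence $\dd F_n=0$. Also $p(F_n)=0$: for $n>0$ because of
the weight, and for $n=0$ because $p(P_0)\in\V$. By Lemma \ref{acyclic}
we can find $P_{n+1}$. This proves part 2 and the surjectivity in
part 1.

Let $\Pi$ and $\Pi'$ lie over the same $b$ and agree in weights less
than $k$, where $k\geq0$. Then $P_k'-P_k$ is a cocycle in $\Ker p$, so
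it equals $-\dd X$ for some $X\in\X^1_{k+1}$. By (\ref{lowest}),
$e^{\ad X}\Pi$ and $\Pi'$ agree in weight $k$ as well. The product of
these successive corrections converges in $\G$, which proves part 1.

The stabilizer of $\Pi=\Theta+A$ is the exponential of the set of
$X\in\X^1_{\geq1}$ with $[\Pi,X]=0$. For $f\in\OO$ we have $[A,f]=0$, so
$\dd f=[\Pi,f]$ and $[\Pi,\dd f]=\frac12[[\Pi,\Pi],f]=0$. Thus this set
contains $\mathfrak i$. Conversely, the lowest component of such an $X$
is a cocycle of some weight $m\geq1$. By Lemma \ref{acyclic} it equals
$\dd f$ with $f\in S^{m+1}\u$. Subtracting $\dd f$ and repeating, we get
$X\in\mathfrak i$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} \ 1. The stabilizer in $\G$
of the class of $\Theta$ in $\X^2/K^2$ is $\exp\s$, where
$$\s=\{X\in\X^1_{\geq1}\mid\dd X\in K^2\}.$$
This is a graded subalgebra, and it does not depend on $\Omega$. The
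group $\exp\s$ preserves the set of dynamical r-matrices. Conversely,
any element of $\G$ that takes one dynamical r-matrix to another lies in
$\exp\s$. By Proposition \ref{genprop}, the group $\exp\s$ therefore
acts transitively on the dynamical r-matrices over any given $b$, with
all stabilizers equal to $\exp\mathfrak i$.

The subspace $\mathfrak a=\s\cap K^1$ is an ideal of $\s$, since $K^1$
is an ideal of $\X^1$. So is $\mathfrak i$, since
$[X,\dd f]=\dd[X,f]-[\dd X,f]=\dd[X,f]$ for $X\in\s$. Hence
$$\Gamma=\exp\bigl(\s/(\mathfrak a+\mathfrak i)\bigr)$$
acts freely on $\Modr$, and its orbits are the nonempty fibres of $\Lu$.

To compute its Lie algebra, write an element of $\X^1_{m-1}$, $m\geq2$,
as $X=\xi+v$, where $\xi\in S^{m-1}\u\otimes\g$ and
$v\in\u^*\otimes S^m\u$. Then
$$\dd X=d\xi+(dv-\delta\xi)-\delta v .$$
So $X\in\s$ iff $\delta v=0$ and $dv=\delta\xi$. Thus $X\mapsto[v]$ maps
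$\s_{m-1}$ onto $E_m$, and it kills $\mathfrak a$ and $\mathfrak i$. If
$[v]=0$, say $v=-\delta f$, then $X-\dd f\in\s\cap K^1=\mathfrak a$.
Hence $\s/(\mathfrak a+\mathfrak i)=\prod_{m\geq2}E_m$.

2. Extend an $N$-jet and the given $n$-jet to generalized r-matrices
$\Pi$ and $\Pi'$. By Proposition \ref{genprop}, $\Pi'=g\Pi$ for some
$g\in\G$. Choose a graded complement $\mathfrak c$ to $\s$ in
$\X^1_{\geq1}$. By induction on the weight we can write $g=\exp(Y)\,s$
with $Y\in\mathfrak c$ and $s\in\exp\s$.

The subspace $J=K^2+\X^2_{>N}$ is $\G$-invariant, and $\Pi\in\Theta+J$.
Hence $s\Pi\in\Theta+J$, so the components of $s\Pi$ of weights
$0,\dots,N$ form an $N$-jet. We claim that it extends the given $n$-jet.
This is clear if $Y=0$. Otherwise let $Y_m$ be the lowest component of
$Y$. By (\ref{lowest}), the lowest component of $\Pi'-s\Pi$ is
$-\dd Y_m$. It has weight $m-1$, and it does not lie in $K^2$, because
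$Y_m\notin\s$. But the components of $\Pi'$ and $s\Pi$ of weights
$0,\dots,n$ all lie in $K^2$. So $m-1>n$, as claimed.

3. Let $1\leq N\leq\infty$. If $b\in L$ and $o_k(b)=0$ for all $k<N$,
then $A_0(b)+\dots+A_N(b)$ is an $N$-jet over $b$. Conversely, suppose
that there is an $N$-jet over $b$. Then $b\in L\cap\V$. If $k<N$ and
$A_0(b)+\dots+A_k(b)$ is a $k$-jet, then it extends by part 2. So
$F_k(b)\in d((K^2_{k+1})^\u)$, that is, $o_k(b)=0$. By induction this
holds for all $k<N$.

For $N=\infty$ we find that the image of $\Lu$ is $\Z$ and that
$b\mapsto[A(b)]$ is a section. With part 1 this gives the bijection. The
last assertion holds because finitely many of the $o_k$ define $\Z$, by
Hilbert's basis theorem. \hfill$\square$

\begin{remark}\label{diff}
In part 1 of the proof, $v$ is a vector field on $D$. The condition
$\delta v=0$ says that it preserves the linear Poisson structure, and
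the coboundaries are the Hamiltonian fields. So $\Gamma$ is a group of
Poisson automorphisms of $D$ tangent to the identity, taken modulo
Hamiltonian ones.
\end{remark}

We shall need the known case (a), so we derive it here.

\begin{corollary}[Etingof and Schiffmann \cite{ES}, Pujol \cite{Pu}]
\label{red}
If $\u$ has an invariant complement in $\g$, then $\Lu$ is a bijection.
\end{corollary}

\begin{proof}
The map $d:S^m\u\to S^{m-1}\u\otimes\g$ has an equivariant left inverse:
project $\g$ onto $\u$, multiply, and divide by $m$. So all $E_m$
vanish. Clearly $\V\subset L$. For an invariant $\m$ the Euler homotopy
in the Poincar\'e lemma is equivariant, so $(K\cap\Ker p)^\u$ is
acyclic. For an $n$-jet over a point of $\V$, the element $F_n$ is a
cocycle of this complex, by the proof of Proposition \ref{genprop}.
Hence every such jet extends.
\end{proof}

\section{The quasitriangular case for semisimple Lie algebras}
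\label{quasi}

In this section $\g$ is semisimple, $G$ is its adjoint group, and
$\Omega$ is inverse to a nondegenerate invariant symmetric form
$\langle\,,\rangle$. For simple $\g$ this covers all $\Omega\neq0$. We
say that $\u$ is {\it reductive in $\g$} if $\g$ is a semisimple
$\u$-module.

Equip $\g\times\g$ with the form
$Q((x,y),(x',y'))=\langle x,x'\rangle-\langle y,y'\rangle$, and embed
$\g$ diagonally. Regard $B\in\wedge^2\g$ as a skew operator on $\g$. For
$\xi\in\g$ put $\hat\xi=(B\xi+\frac12\xi,\,B\xi-\frac12\xi)$, and set
$$\l(\u,B)=\u+\{\hat\xi\mid\xi\in\u^\perp\}.$$
This subspace depends only on the image $b$ of $B$ in $\wedge^2(\g/\u)$.
Every Lagrangian subspace $\l$ with $\l\cap\g=\u$ arises in this way
from a unique $b$. For $x\in\u$ and $\xi_i\in\u^\perp$ we have
\begin{align*}
Q([x,\hat\xi_1],\hat\xi_2)&=\langle[\ad_x,B]\xi_1,\xi_2\rangle,\\
Q([\hat\xi_1,\hat\xi_2],\hat\xi_3)&=
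\langle\tfrac12[B,B]+\varphi,\ \xi_1\otimes\xi_2\otimes\xi_3\rangle .
\end{align*}
So $\l(\u,B)$ is a subalgebra iff $b\in\V$. This is Drinfeld's
correspondence \cite{Dr}.

\begin{theorem}\label{dich}
Let $\u$ be any subalgebra of $\g$. If $\u$ is reductive in $\g$, then
$\Lu$ is a bijection. Otherwise there is no $1$-jet for the pair
$(\g,\u)$, and so $\Modr$ is empty.
\end{theorem}

\begin{proof}
The first statement follows from Corollary \ref{red}. Suppose that $\u$
is not reductive in $\g$ and that $A_0+A_1$ is a $1$-jet. We regard
$A_1$ as an element of $\u\otimes\wedge^2\g\subset\g\otimes\wedge^2\g$.
On this space $d$ is the exterior multiplication, which is
$G$-equivariant.

Let $C\subset G$ be the smallest algebraic subgroup whose Lie algebra
contains $\u$. It fixes $A_0$ and $A_1$, and it has the same invariant
subspaces in $\g$ as $\u$. Hence $C$ is not reductive. Choose $e\neq0$
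in the Lie algebra of its unipotent radical. Then $e$ is nilpotent and
annihilates $A_0$ and $A_1$. It acts by zero on the composition factors
of the $C$-module $\g$, so $\kappa(e,\u)=0$, where $\kappa$ is the
Killing form.

Include $e$ in a triple $e,h,f$ spanning a subalgebra $\mathfrak{sl}_2$,
and put $\chi(t)=t^{\ad h}$. A vector annihilated by $e$ has only
components of nonnegative $h$-weight, and its component of weight $0$ is
$\mathfrak{sl}_2$-invariant. So the limits $a_i=\lim_{t\to0}\chi(t)A_i$
exist and are $\mathfrak{sl}_2$-invariant. Let
$\u_0=\lim_{t\to0}\chi(t)\u$, the limit being taken in the Grassmannian.
Passing to the limit, we see that $a_0$ and $a_1$ are $\u_0$-invariant,
and that
$$a_1\in\u_0\otimes\wedge^2\g,\qquad
da_1+\tfrac12[a_0,a_0]+\varphi=0,\qquad\kappa(e,\u_0)=0 .$$

Let $\w\subset\u_0$ be the smallest subspace with
$a_1\in\w\otimes\wedge^2\g$. It is stable under $\u_0$ and under
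$\mathfrak{sl}_2$. In particular it is a subalgebra. The element $a_0$
is $\w$-invariant, and $\frac12[a_0,a_0]+\varphi$ vanishes modulo $\w$.
Therefore $\l=\l(\w,a_0)$ is a Lagrangian subalgebra. It is normalized
by the diagonal $\mathfrak{sl}_2$. Lemma \ref{norm} in the appendix now
gives
$$\mathfrak{sl}_2=[\mathfrak{sl}_2,\mathfrak{sl}_2]\subset\l\cap\g
=\w\subset\u_0 .$$
This is impossible, since $\kappa(e,f)\neq0$.
\end{proof}

\begin{example}
Let $g\neq1$ be a unipotent element of $G$. The graph of $\Ad_g$ is a
Lagrangian subalgebra that meets $\g$ in the centralizer $\u$ of $g$.
This $\u$ contains the central nilpotent element $\log g$. So $\V$ is
nonempty, but none of its points comes from a dynamical r-matrix.
\end{example}

We now list all dynamical r-matrices. Fix a Cartan subalgebra $\h$, a
system of simple roots, and root vectors with
$\langle E_\alpha,E_{-\alpha}\rangle=1$. A set $S$ of simple roots
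defines a Levi subalgebra $\g_S\oplus\z_S$, with $\g_S$ semisimple and
$\z_S$ central, and opposite parabolic subalgebras $\p_S^\pm$. Consider
the following data:
\begin{itemize}
\item two sets $S$, $T$ of simple roots and an isometric bijection
$\tau:S\to T$ (a generalized Belavin-Drinfeld triple \cite{Sch});
\item numbers $t_\alpha\in\C^*$, $\alpha\in S$;
\item a Lagrangian subspace $V\subset\z_S\times\z_T$.
\end{itemize}
Define $\mu:\g_S\to\g_T$ by
$\mu(E_{\pm\alpha})=t_\alpha^{\pm1}E_{\pm\tau\alpha}$, $\alpha\in S$.
The preimage $\l$ of $\mathrm{graph}(\mu)\oplus V$ in
$\p_S^+\times\p_T^-$ is a Lagrangian subalgebra. We call such
subalgebras {\it standard}. Let $S_0$ be the largest subset of $S$ with
$\tau(S_0)=S_0$.

\begin{theorem}\label{list}
Consider the pairs consisting of an arbitrary subalgebra $\u\subset\g$
and a class $[A]\in\Modr$. The map $(\u,[A])\mapsto\l(\u,A_0)$ is a
$G$-equivariant bijection from the set of these pairs onto the set of
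$G$-conjugates of standard Lagrangian subalgebras. For a standard $\l$,
\begin{equation}\label{ustand}
\u=(\g_{S_0})^\mu\oplus\{h\in\z_{S_0}\mid(h,h)\in\l\}.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{dich} the map is a bijection onto the set of Lagrangian
subalgebras $\l$ such that $\l\cap\g$ is reductive in $\g$. These are
described in Proposition \ref{stand}.
\end{proof}

The cases $\u=0$ and $\u\subset\h$ (with a nondegenerate form on $\u$)
correspond to the classifications in \cite{BD} and \cite{EV,Sch}.

\section{Examples in the triangular case}\label{triang}

Let $\Omega=0$. Then $A=0$ is a dynamical r-matrix, so $\Lu$ is
injective iff all $E_m$ vanish.

\begin{example}
Let $\u=\C e$. Then $H^1(\u,M)=M/eM$ for any $\u$-module $M$. If
$e\notin[e,\g]$, all $E_m$ vanish. If $e\in[e,\g]$, they are all
one-dimensional. In that case Remark \ref{diff} identifies $\Gamma$ with
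the group of all substitutions
$\lambda\mapsto\lambda+c_2\lambda^2+c_3\lambda^3+\cdots$, so every
nonempty fibre of $\Lu$ is a copy of this group. This applies to any
nonzero nilpotent element of a semisimple Lie algebra. It also applies
to the two-dimensional nonabelian $\g$ with $\u=[\g,\g]$, which is the
example of \cite{Xu}.
\end{example}

\begin{example}
Condition (a) is not necessary for bijectivity. Let $\u$ be a Borel
subalgebra of a semisimple $\g$. Then $\V=\{0\}$, because
$\wedge^2(\g/\u)$ has no zero weight. Any $A_k\in(K^2_k)^\u$ is
$\g$-invariant as an element of $S^k\g\otimes\wedge^2\g$. Since $\u$
contains no nonzero ideal of $\g$ and $(\wedge^2\g)^\g=0$, we get
$A_k=0$. So $\Lu$ is a bijection between two one-point sets.
\end{example}

In the setting of Section \ref{quasi} one can take $N=1$ in part 3 of
Theorem \ref{main}. In general we have no explicit bound for $N$. The
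next result shows that there is no bound in terms of $\u$ and $\Omega$.

\begin{proposition}
For every $N\geq1$ there are a solvable Lie algebra $\g$ of dimension
$2N+5$, a one-dimensional subalgebra $\u$, and a point $b\in\V$ over
which there is an $N$-jet but no $(N+1)$-jet.
\end{proposition}

\begin{proof}
Let $R=\C[z]/(z^{N+3})$. Let $\tilde\g$ be spanned by an element $a$ and
by elements $y_f$ ($f\in zR$) and $v_f$ ($f\in R$) that depend linearly
on $f$. The nonzero brackets are
$$[a,y_f]=y_{zf'},\qquad[a,v_f]=v_{f+zf'},\qquad[y_f,v_g]=v_{fg}.$$
Put $e=v_1$, $\u=\C e$ and $\lambda=\lambda_e$. Set
$$w=\frac z{1-\lambda z},\qquad a_\lambda=a-\lambda y_w,\qquad
A=a_\lambda\wedge v_w+y_w\wedge e .$$
Since $\partial_\lambda w=w^2$ and $z\partial_zw=w+\lambda w^2$, we have
$$[a_\lambda,v_w]=2v_w,\qquad[a_\lambda,y_w]=y_{w+\lambda w^2},\qquad
[a_\lambda,e]=e-\lambda v_w .$$
These relations give $[e,A]=0$ and
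$$\tfrac12[A,A]=e\wedge\bigl(y_{w+\lambda w^2}\wedge v_w
-a_\lambda\wedge v_{w^2}\bigr)=-e\wedge\partial_\lambda A .$$
So $A$ is a dynamical r-matrix for $(\tilde\g,\u)$. Its components are
$$A_k=\lambda^k\Bigl(a\wedge v_{z^{k+1}}
-\sum_{i=1}^ky_{z^i}\wedge v_{z^{k+1-i}}+y_{z^{k+1}}\wedge e\Bigr).$$

Let $\g$ be the subalgebra spanned by $a$, all $v_f$, and
$y_z,\dots,y_{z^{N+1}}$. Then $A_0+\dots+A_N$ is an $N$-jet for
$(\g,\u)$, but $A_{N+1}$ does not take values in $\wedge^2\g$. Suppose
that a term $A'_{N+1}$ extends this jet within $\g$. By (\ref{system}),
$e\wedge(A_{N+1}-A'_{N+1})=0$. So
$A_{N+1}-A'_{N+1}=\lambda^{N+1}\,x\wedge e$ for some
$x=ca+y_f+v_g\in\tilde\g$. Invariance gives
$0=[x,e]\wedge e=v_f\wedge e$, so $f=0$ and $x\in\g$. Then $A_{N+1}$
takes values in $\wedge^2\g$, a contradiction. Thus this jet does not
extend. By part 2 of Theorem \ref{main}, there is no $(N+1)$-jet over
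the image $b$ of $A_0$.
\end{proof}

\appendix
\section{Lagrangian subalgebras in $\g\times\g$}\label{app}

We keep the notation of Section \ref{quasi}.

\begin{lemma}\label{norm}
Let $\kk$ be the normalizer of a Lagrangian subalgebra
$\l\subset\g\times\g$. Then $[\kk,\kk]\subset\l$.
\end{lemma}

\begin{proof}
The subspace $\kk^\perp\subset\l$ is an ideal of $\kk$. It contains
$[\l,\l]$, since $Q([\l,\l],\kk)=Q(\l,[\l,\kk])=0$. So $\l/\kk^\perp$ is
an abelian ideal of $\kk/\kk^\perp$. Hence
$\l\subset\mathfrak r+\kk^\perp$, where $\mathfrak r$ is the radical of
$\kk$.

The ideal $[\kk,\mathfrak r]$ acts by zero on every simple
finite-dimensional $\kk$-module. It is therefore orthogonal to $\kk$
with respect to any trace form. The form $Q$ is a linear combination of
the trace forms of the simple ideals of $\g\times\g$, so
$[\kk,\mathfrak r]\subset\kk^\perp$. Thus $[\kk,\l]\subset\kk^\perp$,
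which means that $Q([\kk,\kk],\l)=0$.
\end{proof}

We use Karolinsky's classification \cite{Ka}, in the form stated in
\cite[\S2.3]{EL}. Every Lagrangian subalgebra of $\g\times\g$ is the
preimage of $\mathrm{graph}(\mu)\oplus V$ in some $\p\times\p'$. Here
$\p$ and $\p'$ are parabolic subalgebras with nilradicals $\n$, $\n'$
and Levi quotients $\m=[\m,\m]\oplus\z$, $\m'=[\m',\m']\oplus\z'$. The
map $\mu:[\m,\m]\to[\m',\m']$ is an isometric isomorphism, and
$V\subset\z\times\z'$ is Lagrangian. The same description holds for a
Levi subalgebra $\m$ in place of $\g$: apply it to the preimage in
$\p\times\p$ of a Lagrangian subalgebra of $\m\times\m$.

The $G$-orbits of Lagrangian subalgebras were described by Evens and Lu
\cite{EL}, by an inductive method due to Yakimov. We use an induction of
the same kind to prove the statement that we need.

\begin{proposition}\label{stand}
Let $\l$ be a Lagrangian subalgebra. Then $\u=\l\cap\g$ is reductive in
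$\g$ iff $\l$ is $G$-conjugate to a standard subalgebra. For a standard
$\l$ formula (\ref{ustand}) holds.
\end{proposition}

\begin{proof}
($\Leftarrow$) Let $\l$ be standard. The components of an element of
$\u$ in the triangular decomposition of $\g$ again lie in $\u$. If
$x\in\u$ is a sum of positive root vectors, then $x$ is the image under
$\mu$ of its component in $\g_S$. By counting, the roots that occur in
$x$ are roots of $\g_S$ and are permuted by $\tau$. So
$x\in(\g_{S_0})^\mu$. The same argument with $\mu^{-1}$ applies to
negative roots. Next, the isotropic subspace $\l\cap(\h\times\h)$
contains the graph of $\mu$ on $\h\cap\g_{S_0}$. It is therefore the sum
of this graph and a subspace of $\z_{S_0}\times\z_{S_0}$. This proves
(\ref{ustand}). A power of the automorphism $\mu|_{\g_{S_0}}$ is
diagonal in the root basis, so this automorphism is semisimple. Hence
its fixed subalgebra is reductive in $\g$, and so is $\u$.

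($\Rightarrow$) We use two standard facts.
\begin{itemize}
\item[(i)] For any Borel subalgebra $\bb$, the image of $\bb\cap\p$ in
$\m$ is a Borel subalgebra. Its derived algebra is the image of
$[\bb,\bb]\cap\p$.
\item[(ii)] The only Borel subalgebra containing $[\bb,\bb]$ is $\bb$.
\end{itemize}
Note also that $\u$ has no nonzero ideal of nilpotent elements, because
it acts semisimply. In particular $\n\cap\n'=0$.

We claim that there are opposite Borel subalgebras $\bb^\pm$ such that,
for all $(x,y)\in\l$,
\begin{equation}\label{borel}
x\in\bb^-\Rightarrow y\in\bb^-,\qquad y\in\bb^+\Rightarrow x\in\bb^+ .
\end{equation}
We prove this for $\g$ and for all its Levi subalgebras, by induction on
the dimension.

If $\p=\g$, then $\p'=\g$ and $\mu$ is an automorphism of $[\g,\g]$. Its
unipotent part is $\exp\ad x$, where $x$ is a central nilpotent element
of $\u$. So $x=0$ and $\mu$ is semisimple. Then $\mu$ preserves a Borel
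subalgebra and a Cartan subalgebra in it \cite[Theorem 7.5]{St}, and the
claim follows.

Let $\p\neq\g$, and denote the projection $\p\to\m$ by a bar. The
reduction
$$\l_1=\{(\bar x,\bar y)\mid(x,y)\in\l,\ y\in\p\}$$
of $\l$ by the coisotropic subalgebra $\p\times\p$ is a Lagrangian
subalgebra of $\m\times\m$. Since $\n\times0\subset\l$, it meets the
diagonal in $\bar\u$, which acts semisimply on $\m$. By induction there
are Borel subalgebras $\bb_1^\pm\subset\m$ as in the claim. Let
$\n_1^-=[\bb_1^-,\bb_1^-]$. Define $\bb^+$ as the preimage of $\bb_1^+$
in $\p$, and $\bb^-$ as the preimage of
$\mu(\bb_1^-\cap[\m,\m])\oplus\z'$ in $\p'$. The second implication in
(\ref{borel}) is then immediate.

Let $y\in[\bb^-,\bb^-]\cap\p$. There is $(x,y)\in\l$ such that
$\bar x\in\n_1^-$ and $\mu(\bar x)=y\bmod\n'$. Since
$(\bar x,\bar y)\in\l_1$, we get $\bar y\in\bb_1^-$. By (i) and (ii),
the image of $\bb^-\cap\p$ in $\m$ is $\bb_1^-$, and $\bar y\in\n_1^-$.
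This gives the first implication in (\ref{borel}). If in addition
$y\in\bb^+$, then both $\bar y$ and $\bar x$ lie in
$\n_1^-\cap\bb_1^+=0$. So $y\in\n\cap\n'=0$. Thus
$[\bb^-,\bb^-]\cap\bb^+=0$, the two Borel subalgebras are opposite, and
the claim is proved.

Finally, (i) and (\ref{borel}) show that $\bb^-$ contains the derived
algebra of a Borel subalgebra of $\p'$. So $\bb^-\subset\p'$ by (ii),
and similarly $\bb^+\subset\p$. After conjugation we may assume that
$\bb^\pm$ are the fixed opposite Borel subalgebras. Then $\p=\p_S^+$ and
$\p'=\p_T^-$, and $\mu(\bb^\pm\cap\g_S)=\bb^\pm\cap\g_T$ by
(\ref{borel}). Hence the isometry $\mu$ takes simple root spaces to
simple root spaces, and $\l$ is standard.
\end{proof}

\end{sloppy}
\end{document}
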